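\documentclass[final]{siamltex}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\wn}[1]{\|#1\|_{\lambda}}

\begin{document}

\title{A Reflection Proof of Superlinear Convergence for
  Dirichlet-Neumann and Neumann-Neumann Waveform Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the maximum norm estimates of Gander, Kwok
  and Mandal for Dirichlet-Neumann and Neumann-Neumann waveform
  relaxation applied to the heat equation. We reflect the subdomain
  solutions about an interface and compare their even and odd parts
  with explicit solutions of the heat equation. For the
  Neumann-Neumann method with any number of subdomains, two such
  comparisons show that one iteration multiplies the maximum norm with
  weight $e^{-\lambda^2t}$ by at most $\sinh^{-2}(\lambda h_{\min})$,
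  where $h_{\min}$ is the smallest subdomain length. The superlinear
  estimate follows by choosing $\lambda$. No inverse Laplace
  transform, kernel estimate or iteration matrix is needed. We recover
  all the original bounds with their constants, including the one for
  strips in two dimensions, and we sharpen one of the
  Dirichlet-Neumann bounds.
\end{abstract}

\section{Introduction}

We revisit the convergence analysis of two Waveform Relaxation (WR)
methods for parabolic problems. WR was introduced for large systems of
ordinary differential equations by Lelarasmee, Ruehli and
Sangiovanni-Vincentelli \cite{LRS}. Combined with overlapping
subdomains, it converges linearly on unbounded time intervals and
superlinearly on bounded ones; see Gander and Stuart \cite{GS}, Giladi
and Keller \cite{GK}, and Gander and Zhao \cite{GZ}. For these Schwarz
methods the maximum principle is a natural tool, because the error
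decays across the overlap.

The Dirichlet-Neumann method of Bj{\o}rstad and Widlund \cite{BW} and
the Neumann-Neumann method of Bourgat et al.\ \cite{BGLV} have no
overlap, and they exchange fluxes as well as values. Their WR
versions, DNWR and NNWR, are due to Gander, Kwok and Mandal
\cite{GKM}; see also \cite{Kwok,Mandal}. The main result of \cite{GKM}
is that both methods converge superlinearly for the heat equation,
with explicit bounds in the maximum norm, if the relaxation parameter
is $1/2$ for DNWR and $1/4$ for NNWR. The proof there computes the
iteration in Laplace space and then establishes positivity and series
expansions for the resulting kernels. For NNWR, the entries of a
pentadiagonal matrix are estimated one at a time, with cases depending
on the subdomain lengths. The extension to two dimensions uses Poisson
summation. Kernel estimates also underlie the later extensions
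\cite{GKM2,SM}.

A shorter route to superlinear bounds is to prove a linear bound in an
exponentially weighted norm and then optimize the weight. Alfonso
Rodriguez, Gander and Kwok \cite{AGK} do this for Schwarz WR by means
of Plancherel's theorem. Birken, Gander, Kotarsky and Lu \cite{BGKL}
apply the technique to DNWR with two subdomains, and theirs is the
closest work to ours. Their estimates are in $L^2(0,T)$, they rely on
the kernel positivity proved in \cite{Mandal}, and they do not cover
NNWR.

We also optimize an exponential weight, but in the maximum norm. Such
norms go back to Bielecki \cite{Bielecki}, and Tran \cite{Tran}
combined weights with the maximum principle for overlapping Schwarz
methods. Our contribution is a way to make the maximum principle act
directly on the DNWR and NNWR iterates. We fold two neighboring
subdomains along their interface, so that they overlap. The
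transmission conditions then say that the odd or the even part of the
folded pair satisfies a homogeneous boundary condition at the fold,
and a comparison with $e^{\lambda^2t}\sinh\lambda x$ or
$e^{\lambda^2t}\cosh\lambda x$ gives the convergence factor.
Reflection itself is classical. In domain decomposition,
Chaudet-Dumas and Gander \cite{CG} have used even and odd parts to
study cross points for elliptic problems.

Our model problem is the one for which the theorems of \cite{GKM} are
stated,
\begin{equation}\label{model}
\begin{array}{rcll}
  \partial_t u-\Delta u&=&f, & \mbox{in }\Omega\times(0,T),\\
  u(\cdot,0)&=&u_0, & \mbox{in }\Omega,\\
  u&=&g, & \mbox{on }\partial\Omega\times(0,T).
\end{array}
\end{equation}
The errors of the algorithms satisfy the same iterations with
$f=u_0=g=0$, so we only write down this homogeneous case. Sections
\ref{SecDN} and \ref{SecNN} recall the two algorithms and state the
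estimates in one dimension. Section \ref{SecComp} collects the
elementary comparison results we need, and Section \ref{SecProofs}
contains the proofs of the theorems. In Section \ref{Sec2D} we deduce
the two dimensional result from the one dimensional one by duality.
Theorems are numbered as in the arXiv version of \cite{GKM}, and no
result of that paper is used.

\section{The Dirichlet-Neumann Waveform Relaxation algorithm}\label{SecDN}

Let $\Omega=(-a,b)$ be split at $x=0$, and let $h^0(t)$ be a bounded
initial error on the interface. For $k=1,2,\ldots$, DNWR solves, with
zero initial values,
\begin{equation}\label{DN}
\begin{array}{rcl}
  \partial_tu_1^k&=&\partial_{xx}u_1^k\quad\mbox{in }(-a,0),\\
  u_1^k(-a,t)&=&0,\\
  u_1^k(0,t)&=&h^{k-1}(t),
\end{array}
\qquad
\begin{array}{rcl}
  \partial_tu_2^k&=&\partial_{xx}u_2^k\quad\mbox{in }(0,b),\\
  \partial_xu_2^k(0,t)&=&\partial_xu_1^k(0,t),\\
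  u_2^k(b,t)&=&0,
\end{array}
\end{equation}
and relaxes with a parameter $\theta\in(0,1]$,
\begin{equation}\label{DNup}
  h^k(t)=\theta u_2^k(0,t)+(1-\theta)h^{k-1}(t).
\end{equation}
For subdomains of equal length, reflection gives the iterates exactly.

\begin{theorem}[DNWR for $a=b$]\label{ThmEq}
  If $a=b$, then $h^k=(1-2\theta)^kh^0$. In particular, DNWR converges
  for $0<\theta<1$ at a rate independent of $T$, and for $\theta=1/2$
  the second iteration yields the exact solution.
\end{theorem}

\begin{proof}
  The function $-u_1^k(-x,t)$ solves the second problem in \eqref{DN}.
  Hence $u_2^k(0,t)=-h^{k-1}(t)$, and \eqref{DNup} gives
  $h^k=(1-2\theta)h^{k-1}$.
\end{proof}

The next two theorems treat unequal lengths and are proved in Section
\ref{SecProofs}. Throughout, $k\ge1$ and $0<T<\infty$.

\begin{theorem}[DNWR for $a>b$]\label{ThmGt}
  If $\theta=1/2$ and $a>b$, then the iterates of
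  \eqref{DN}--\eqref{DNup} satisfy
  \begin{align}
    \|h^k\|_{L^\infty(0,\infty)}&\le
      \left(\frac{a-b}{2a}\right)^{k}\|h^0\|_{L^\infty(0,\infty)},
      \label{GtLin}\\
    \|h^k\|_{L^\infty(0,T)}&\le
      \left(\frac{a-b}{a}\right)^{k}
      \erfc\left(\frac{kb}{2\sqrt T}\right)\|h^0\|_{L^\infty(0,T)}.
      \label{GtSup}
  \end{align}
\end{theorem}

\begin{theorem}[DNWR for $a<b$]\label{ThmLt}
  If $\theta=1/2$ and $a<b$, then the iterates of
  \eqref{DN}--\eqref{DNup} satisfy
  \begin{align}
    \|h^k\|_{L^\infty(0,\infty)}&\le
      \left(\frac{b-a}{2a}\right)^{k}\|h^0\|_{L^\infty(0,\infty)},
      \label{LtLin}\\
    \|h^k\|_{L^\infty(0,T)}&\le
      \left(\frac{1}{1-e^{-2ka^2/T}}\right)^{k}e^{-k^2a^2/T}
      \|h^0\|_{L^\infty(0,T)}.\label{LtSup}
  \end{align}
  In particular,
  \begin{equation}\label{LtOld}
    \|h^{2k}\|_{L^\infty(0,T)}\le
    \left(\frac{\sqrt2}{1-e^{-(2k+1)a^2/T}}\right)^{2k}e^{-k^2a^2/T}
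    \|h^0\|_{L^\infty(0,T)}.
  \end{equation}
\end{theorem}

\begin{remark}
  The superlinear bound stated in \cite{GKM} is \eqref{LtOld}. After
  the same $2k$ iterations, \eqref{LtSup} has $e^{-4k^2a^2/T}$ in
  place of $e^{-k^2a^2/T}$. For $b\ge2a$, this larger exponent also
  appears in the $L^2$ estimate of \cite{BGKL}.
\end{remark}

\section{The Neumann-Neumann Waveform Relaxation algorithm}\label{SecNN}

Let $x_0<x_1<\cdots<x_N$ with $N\ge2$, and split $\Omega=(x_0,x_N)$
into the subdomains $\Omega_i=(x_{i-1},x_i)$. Their smallest length is
denoted by $h_{\min}$. We are given bounded initial errors $w_i^0(t)$
at the interfaces $x_i$, $1\le i\le N-1$, and we put $w_0^k=w_N^k=0$
for all $k$. Iteration $k$ of NNWR begins with the Dirichlet problems
\begin{equation}\label{NND}
  \partial_tu_i^k=\partial_{xx}u_i^k\ \mbox{ in }\Omega_i,\qquad
  u_i^k(x_{i-1},t)=w_{i-1}^{k-1}(t),\qquad
  u_i^k(x_i,t)=w_i^{k-1}(t).
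\end{equation}
The jumps of the flux then drive the correction problems
\begin{equation}\label{NNN}
\begin{gathered}
  \partial_t\psi_i^k=\partial_{xx}\psi_i^k\ \mbox{ in }\Omega_i,\qquad
  \psi_1^k(x_0,t)=\psi_N^k(x_N,t)=0,\\
  \partial_x\psi_i^k=-\partial_x\psi_{i+1}^k
   =\partial_xu_i^k-\partial_xu_{i+1}^k
   \quad\mbox{at }x=x_i,\quad 1\le i\le N-1.
\end{gathered}
\end{equation}
All initial values are zero. The iteration ends with
\begin{equation}\label{NNup}
  w_i^k(t)=w_i^{k-1}(t)
   -\theta\left(\psi_i^k(x_i,t)+\psi_{i+1}^k(x_i,t)\right),
   \qquad 1\le i\le N-1.
\end{equation}

\begin{theorem}[NNWR]\label{ThmNN}
  If $\theta=1/4$, then the iterates of \eqref{NND}--\eqref{NNup}
  satisfy
  \begin{equation}\label{NNest}
    \max_{1\le i\le N-1}\|w_i^k\|_{L^\infty(0,T)}\le
    C_k(T)\max_{1\le i\le N-1}\|w_i^0\|_{L^\infty(0,T)},
  \end{equation}
  where
  \begin{equation}\label{Ck}
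    C_k(T):=\left(\frac{\sqrt6}{1-e^{-(2k+1)h_{\min}^2/T}}\right)^{2k}
    e^{-k^2h_{\min}^2/T}.
  \end{equation}
\end{theorem}

The proof is in Section \ref{SecProofNN} and does not depend on the
proofs for DNWR.

\section{Comparison estimates}\label{SecComp}

The results of this section are standard, and we include their short
proofs. A prime denotes the derivative in space, and $z(x)$ stands for
the function $t\mapsto z(x,t)$.

\subsection{Reduction to smooth iterates}\label{SecSmooth}

We call $z$ \emph{admissible} on a compact interval $I$ if $z\in
C^\infty(I\times[0,T])$, $\partial_tz=z''$, and $z$ vanishes for all
sufficiently small $t$. Admissibility is preserved by linear
combinations, and by translation, reflection and differentiation in
space.

We may assume that all subdomain solutions are admissible. For initial
errors that are merely bounded, these solutions are distributions in
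$t$, supported in $t\ge0$, with values in $H^2$ of the subdomain; they
are the solutions given by the Laplace transformed problems in
\cite{GKM}. Convolve all of them in time with a smooth
$\rho_\varepsilon\ge0$ of integral one, compactly supported in
$(0,\varepsilon)$. The results satisfy the same iteration, vanish near
$t=0$, and are smooth in $t$. Since $z''=\partial_tz$, they are also
smooth in $x$ up to the boundary. The convolution does not increase
the $L^\infty(0,T)$ norm of the initial error, and an $L^\infty$ bound
that is uniform in $\varepsilon$ passes to the distributional limit
$\varepsilon\to0$.

\subsection{The comparison principle}

We need the maximum principle with a Dirichlet or a Neumann condition
at each end. We write $\partial_n$ for the outward derivative.

\begin{lemma}\label{LemComp}
  Let $z$ be admissible on $I$, and let $Z\ge0$ be smooth on
  $I\times(0,T]$ with $\partial_tZ\ge Z''$. Suppose that at each
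  endpoint of $I$, either $|z|\le Z$ for all $t$, or
  $|\partial_nz|\le\partial_nZ$ for all $t$. Then $|z|\le Z$ on
  $I\times(0,T]$.
\end{lemma}

\begin{proof}
  Let $\eta=\pm z-Z$ and $\eta_+=\max(\eta,0)$. At both endpoints
  $\eta_+\partial_n\eta\le0$, so integration by parts gives
  \[
    \frac12\frac{d}{dt}\int_I\eta_+^2\,dx\le\int_I\eta_+\eta''\,dx
    \le-\int_{\{\eta>0\}}(\eta')^2\,dx\le0 .
  \]
  Since $\eta_+=0$ for small $t$, it vanishes for all $t$.
\end{proof}

\subsection{Weighted estimates}

For $\lambda>0$ let
$\wn{f}:=\sup_{0<t\le T}e^{-\lambda^2t}|f(t)|$, so that
\begin{equation}\label{equiv}
  \wn{f}\le\|f\|_{L^\infty(0,T)}\le e^{\lambda^2T}\wn{f}.
\end{equation}

\begin{lemma}\label{LemW}
  Let $z$ be admissible on $[0,\ell]$, and let $0\le\xi\le\ell$.
  \begin{enumerate}
  \item[\rm(a)] We have $\wn{z(\xi)}\le\max\{\wn{z(0)},\wn{z(\ell)}\}$.
  \item[\rm(b)] If $z(0)=0$, then
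    \[
      \wn{z(\xi)}\le\frac{\sinh\lambda\xi}{\sinh\lambda\ell}\wn{z(\ell)}
      \quad\mbox{and}\quad
      \wn{z'(0)}\le\frac{\lambda}{\sinh\lambda\ell}\wn{z(\ell)}.
    \]
  \item[\rm(c)] If $z'(0)=0$, then
    \[
      \wn{z(\xi)}\le\frac{\cosh\lambda\xi}{\cosh\lambda\ell}\wn{z(\ell)}
      \quad\mbox{and}\quad
      \wn{z(0)}\le\frac{1}{\lambda\sinh\lambda\ell}\wn{z'(\ell)}.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (a), and for the first inequalities in (b) and (c), apply Lemma
  \ref{LemComp} with $Z(\xi,t)$ equal to $e^{\lambda^2t}$ times the
  right-hand side. Dividing the first inequality in (b) by $\xi$ and
  letting $\xi\to0$ gives the second. For the second inequality in
  (c), take
  $Z=e^{\lambda^2t}\cosh(\lambda\xi)\wn{z'(\ell)}/(\lambda\sinh\lambda\ell)$.
\end{proof}

\section{Proofs of the main theorems}\label{SecProofs}

Both DNWR theorems start from the same inequality. Let $\theta=1/2$,
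$\ell=\min(a,b)$ and $m=\max(a,b)$, and consider the even part
\begin{equation}\label{DNV}
  V(\xi):=\tfrac12\left(u_1^k(-\xi)+u_2^k(\xi)\right),
  \qquad0\le\xi\le\ell .
\end{equation}
The Neumann condition in \eqref{DN} says that $V'(0)=0$, and the
update \eqref{DNup} says that $V(0)=h^k$. At $\xi=\ell$ the solution
on the shorter subdomain vanishes. Call the other solution $u$. We
apply Lemma \ref{LemW}(c) to $V$, and then Lemma \ref{LemW}(b) to $u$,
measuring distance from its physical boundary. This gives
\begin{equation}\label{DNkey}
  \wn{h^k}\le\frac{\wn{V(\ell)}}{\cosh\lambda\ell}\le\frac r2\wn{u(0)},
  \qquad
  r:=\frac{\sinh\lambda(m-\ell)}{\sinh\lambda m\,\cosh\lambda\ell}
    =1-\frac{\tanh\lambda\ell}{\tanh\lambda m}<1,
\end{equation}
where $u(0)$ is the value of $u$ on the interface.

\subsection{Proof of Theorem \ref{ThmGt} for DNWR}

Here $u=u_1^k$, so $u(0)=h^{k-1}$. Letting $\lambda\to0$ in
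\eqref{DNkey}, we obtain
$\|h^k\|_{L^\infty(0,T)}\le\frac{a-b}{2a}\|h^{k-1}\|_{L^\infty(0,T)}$
for every $T$, which proves \eqref{GtLin}.

For \eqref{GtSup} we repeat the two comparisons with the function
$E(x,t):=\erfc(x/(2\sqrt t))$, familiar from Schwarz WR \cite{GZ}. It
is a positive solution of the heat equation, it is nondecreasing in
$t$ for $x\ge0$, and $E(0,t)=1$. We show by induction that
\[
  |h^k(t)|\le A_kE(kb,t)\quad\mbox{for }0<t\le T,\qquad
  A_k:=\left(\frac{a-b}{a}\right)^k\|h^0\|_{L^\infty(0,T)} .
\]
This holds for $k=0$. If it holds for $k-1$, then Lemma \ref{LemComp}
applies to $u_1^k$ with $Z=A_{k-1}\frac{x+a}{a}E((k-1)b,t)$, and hence
\[
  |V(b,t)|=\tfrac12|u_1^k(-b,t)|\le\tfrac12A_kE((k-1)b,t).
\]
Therefore Lemma \ref{LemComp} applies to $V$ with
\[
  Z(\xi,t)=\tfrac12A_k\left(E(kb-\xi,t)+E(kb+\xi,t)\right),
\]
which satisfies $Z'(0)=0$. At $\xi=0$ we get $|h^k(t)|\le A_kE(kb,t)$,
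completing the induction. Since $E(kb,t)\le E(kb,T)$, the bound
\eqref{GtSup} follows.

\subsection{Proof of Theorem \ref{ThmLt} for DNWR}

Now $u=u_2^k$, and $u(0)=2h^k-h^{k-1}$ by \eqref{DNup}. Thus
\eqref{DNkey} gives $\wn{h^k}\le r\wn{h^k}+\frac r2\wn{h^{k-1}}$. The
norms are finite and $r<1$, so
\begin{equation}\label{Ltstep}
  \wn{h^k}\le\frac{r}{2(1-r)}\wn{h^{k-1}}
  =\frac12\left(\frac{\tanh\lambda b}{\tanh\lambda a}-1\right)
   \wn{h^{k-1}} .
\end{equation}
As $\lambda\to0$ the factor tends to $\frac{b-a}{2a}$, and since $T$
is arbitrary, this proves \eqref{LtLin}. For every $\lambda$ the
factor is at most $\frac12(\coth\lambda a-1)=(e^{2\lambda a}-1)^{-1}$,
so \eqref{equiv} yields
\[
  \|h^k\|_{L^\infty(0,T)}\le
  \frac{e^{\lambda^2T-2k\lambda a}}{(1-e^{-2\lambda a})^k}
  \|h^0\|_{L^\infty(0,T)} .
\]
The choice $\lambda=ka/T$ gives \eqref{LtSup}. Replacing $k$ by $2k$
in \eqref{LtSup} and using $4k\ge2k+1$, we obtain \eqref{LtOld}.

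\subsection{Proof of Theorem \ref{ThmNN} for NNWR}\label{SecProofNN}

Fix $k$, omit it from $u_i^k$ and $\psi_i^k$, and put $\ell=h_{\min}$.
In terms of $v_i:=u_i-\frac12\psi_i$, the interface conditions in
\eqref{NNN} and the update \eqref{NNup} with $\theta=1/4$ read
\begin{equation}\label{avg}
\begin{gathered}
  v_i'(x_i)=v_{i+1}'(x_i)=\phi_i
   :=\tfrac12\left(u_i'(x_i)+u_{i+1}'(x_i)\right),\\
  w_i^k=\tfrac12\left(v_i(x_i)+v_{i+1}(x_i)\right).
\end{gathered}
\end{equation}
One iteration thus averages first the fluxes and then the values, as
in the elliptic method of Rice, Vavalis and Yang \cite{RVY}. We
estimate the two averages by reflecting about $x_i$. Set
\[
  W:=\max_{1\le i\le N-1}\wn{w_i^{k-1}},\qquad
  \Phi:=\max_{1\le i\le N-1}\wn{\phi_i}.
\]

\emph{From values to fluxes.} By Lemma \ref{LemW}(a), we have
$\wn{u_j(x)}\le W$ for every $j$ and $x\in\overline\Omega_j$. The odd
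part
\[
  U(\xi):=\tfrac12\left(u_{i+1}(x_i+\xi)-u_i(x_i-\xi)\right),
  \qquad0\le\xi\le\ell,
\]
therefore satisfies $\wn{U(\ell)}\le W$. Moreover $U(0)=0$ by
\eqref{NND}, and $U'(0)=\phi_i$. Lemma \ref{LemW}(b) gives
\begin{equation}\label{half}
  \Phi\le\frac{\lambda}{\sinh\lambda\ell}\,W .
\end{equation}

\emph{From fluxes to values.} The derivative $v_j'$ is admissible, and
by \eqref{avg} its norm at an interface is at most $\Phi$. At a
physical boundary $v_j=0$, and hence $(v_j')'=\partial_tv_j=0$ there.
It follows that $\wn{v_j'(x)}\le\Phi$ for all
$x\in\overline\Omega_j$, by Lemma \ref{LemW}(a) if $1<j<N$ and by the
first inequality of Lemma \ref{LemW}(c) if $j\in\{1,N\}$. The even
part
\[
  V(\xi):=\tfrac12\left(v_{i+1}(x_i+\xi)+v_i(x_i-\xi)\right),
  \qquad0\le\xi\le\ell,
\]
therefore satisfies $\wn{V'(\ell)}\le\Phi$. Moreover $V'(0)=0$ and
$V(0)=w_i^k$ by \eqref{avg}. The second inequality of Lemma
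\ref{LemW}(c) and \eqref{half} give
\begin{equation}\label{NNkey}
  \max_i\wn{w_i^k}\le\frac{\Phi}{\lambda\sinh\lambda\ell}
  \le\frac{1}{\sinh^2\lambda\ell}\max_i\wn{w_i^{k-1}} .
\end{equation}

\emph{Choice of the weight.} By \eqref{NNkey} and \eqref{equiv}, the
estimate \eqref{NNest} holds with $C_k(T)$ replaced by
$e^{\lambda^2T}\sinh^{-2k}(\lambda\ell)$, for any $\lambda>0$. With
$\mu:=\ell^2/T$ and $\lambda=(k+\delta)\ell/T$, this factor equals
\begin{equation}\label{factor}
  e^{\delta^2\mu}\left(\frac{2}{1-e^{-2(k+\delta)\mu}}\right)^{2k}
  e^{-k^2\mu}.
\end{equation}
If $\mu\le1$, take $\delta=1/2$ and use $e^{\mu/4}<3/2\le(3/2)^k$. If
$\mu>1$, take $\delta=0$ and use
$2/(1-e^{-2k\mu})<2/(1-e^{-2})<\sqrt6$. In both cases \eqref{factor}
is at most $C_k(T)$, and the theorem is proved.

\begin{remark}
  The two cases serve only to match the form of the constant in
  \cite{GKM}. The choice $\delta=0$ is always allowed, and it gives
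  \eqref{NNest} with the factor
  $\bigl(2/(1-e^{-2k\mu})\bigr)^{2k}e^{-k^2\mu}$. For fixed $T$, this
  is asymptotic to $(2/3)^kC_k(T)$ as $k\to\infty$.
\end{remark}

\section{Analysis of the NNWR in 2D}\label{Sec2D}

Let $\Omega=(x_0,x_N)\times(0,\pi)$ be divided into the strips
$(x_{i-1},x_i)\times(0,\pi)$, of smallest width $h_{\min}$. NNWR is
again given by \eqref{NND}--\eqref{NNup}, with $\partial_{xx}$
replaced by $\partial_{xx}+\partial_{yy}$ and with $u_i^k=\psi_i^k=0$
on $y=0$ and $y=\pi$. We denote the interface errors by $g_i^k(y,t)$.
As in \cite{GKM}, the subdomain problems are solved by sine series in
$y$.

\begin{theorem}[NNWR in 2D]\label{Thm2D}
  Let $\theta=1/4$ and $p\in\{2,\infty\}$. With $C_k(T)$ from
  \eqref{Ck},
  \[
    \max_{1\le i\le N-1}\|g_i^k\|_{L^\infty(0,T;L^p(0,\pi))}\le
    C_k(T)\max_{1\le i\le N-1}\|g_i^0\|_{L^\infty(0,T;L^p(0,\pi))}.
  \]
\end{theorem}

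We include both values of $p$ because the theorem in \cite{GKM} is
stated for $p=2$, while the argument given there estimates the norm
with $p=\infty$.

\begin{proof}
  Let $G$ be the maximum on the right-hand side, and let $1/p+1/q=1$.
  We first mollify in time as in Section \ref{SecSmooth}, which does
  not increase $G$. The $n$th sine coefficients of $u_i^k$ and
  $\psi_i^k$ solve $\partial_tz=z''-n^2z$ with the boundary conditions
  of the one dimensional algorithm. After multiplication by
  $e^{n^2t}$, they are therefore iterates of
  \eqref{NND}--\eqref{NNup}.

  Fix $t_0\in(0,T]$ and a finite sum $\chi(y)=\sum_nc_n\sin ny$, and
  put $\chi_\tau(y):=\sum_nc_ne^{-n^2\tau}\sin ny$. By linearity, the
  continuous functions
  \[
    w_i^k(t):=\int_0^\pi g_i^k(y,t)\,\chi_{t_0-t}(y)\,dy,
    \qquad0\le t\le t_0,
  \]
  are interface iterates of the one dimensional algorithm. The heat
  flow with homogeneous Dirichlet conditions increases neither the
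  $L^2$ norm nor the $L^1$ norm, so
  $\|\chi_\tau\|_{L^q}\le\|\chi\|_{L^q}$ for $\tau\ge0$. H\"older's
  inequality then gives $|w_i^0(t)|\le G\|\chi\|_{L^q}$. We apply
  Theorem \ref{ThmNN} on $(0,t_0)$ and use that $C_k$ is increasing:
  \[
    \left|\int_0^\pi g_i^k(y,t_0)\chi(y)\,dy\right|=|w_i^k(t_0)|
    \le C_k(T)\,G\,\|\chi\|_{L^q}.
  \]
  When the mollification is removed, this bound on the integral
  persists for almost every $t_0$, simultaneously for the countably
  many $\chi$ with rational coefficients. These are dense in
  $L^q(0,\pi)$, whose dual is $L^p(0,\pi)$, and the result follows.
\end{proof}

\section{Conclusions}

All the convergence theorems of \cite{GKM} follow from reflection
about the interfaces and the comparison principle for the heat
equation. For DNWR one even reflection suffices. For NNWR, an odd
reflection bounds the averaged fluxes and an even reflection bounds
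the averaged values, and the subdomain lengths enter only through the
distance $h_{\min}$ over which we can reflect. The argument uses the
parameters $\theta=1/2$ and $\theta=1/4$, for which the updates are
exact averages. Like the theorems of \cite{GKM}, it does not address
other parameters for unequal subdomains, variable coefficients, or
cross points; numerical experiments for these cases can be found in
that paper.

\end{document}
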